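# The gradient estimate for the Hodge heat kernel from a Kato inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgarth, Devyver and Güneysu proved a Gaussian bound for the covariant derivative of the heat kernel on differential forms, assuming that the curvature tensor and its covariant derivative are bounded. We give a short proof. A power of $|u|^2+\varphi(t)|\nabla u|^2$ is a subsolution of a scalar heat equation, and this reduces the theorem to the Li–Yau upper bound for the scalar heat kernel. The proof gives every Gaussian exponent below the Euclidean value $1/4$.

## 1. Introduction

Let $M$ be a complete connected Riemannian $m$-manifold without boundary, with distance $\varrho$ and volume measure $\mu$. Put $v_x(t)=\mu(B(x,\sqrt t))$. Let $H$ be the Hodge Laplacian on $E=\Lambda^jT^*M$, where $0\le j\le m$, and let $K_t(x,y)$ be the kernel of $e^{-tH}$. Derivatives of kernels act on the first variable, and kernels are measured in the operator norm. The scalar heat semigroup is $P_t$, with kernel $p_t$.

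**Theorem 1.** *Suppose $|\mathrm{Riem}|\le A$ and $|\nabla\mathrm{Riem}|\le A$. For every $D\in(0,1/4)$ there is $C=C(A,m,D)$ such that*
$$
|\nabla K_t(x,y)|\le \frac{Ce^{Ct}}{\sqrt t\;v_x(t)}\,e^{-D\varrho(x,y)^2/t}
\qquad(t>0,\ x,y\in M). \tag{1}
$$

### Previous proofs

I know of three proofs of (1).

* Baumgarth, Devyver and Güneysu [BDG, Theorem 1.2] proved it first, for some $D=D(A,m)>0$. They establish a local Bismut formula, deduce an a priori $L^\infty$ gradient bound, use that bound to obtain a global Bismut formula, and then pass to the Brownian bridge.
* Cheng, Thalmaier and Wang [CTW2, §3.1] obtain $D<1/8$, in a setting that allows weights and Kato-class curvature. They combine weighted $L^2$ kernel estimates with the bound $|\nabla e^{-tH}\alpha|\le Ce^{Ct}t^{-1/2}(P_t|\alpha|^2)^{1/2}$, which they verify separately.
* Han and Wang [HW, §§3–4] need only $|\mathrm{Riem}|\le A$, and also obtain a Hölder estimate. They rescale, lift the equation to a tangent space, and apply Anderson's harmonic radius bound and $W^{2,1}_p$ estimates for parabolic systems.

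### What is new

The main contribution is the proof of Theorem 1 in Section 3. It consists of one integration by parts, one pointwise computation and the semigroup law. The only geometric estimates quoted are the Bishop–Gromov inequality and the scalar Li–Yau upper bound, on which all three proofs above also rely. No stochastic calculus, coordinates, quantitative regularity theory or weighted kernel estimates are used. Semigroup domination is not quoted either, since it is a case of the same computation.

The idea is to raise Bernstein's function $|u|^2+\varphi(t)|\nabla u|^2$ to the power $q/2$, with $1<q<2$. Because $q>1$, the Bochner formula has enough left over to absorb $\varphi'|\nabla u|^2$. Because $q<2$, the resulting subsolution lies in $L^{2/q}$ with $2/q>1$. In that class the maximum principle holds on every complete manifold, so no a priori pointwise bound on $\nabla u$ is needed.

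The range $D<1/4$ improves on the ranges above. It is optimal, since $|\nabla K_t|=\frac{\varrho}{2t}p_t$ on $\mathbb R^m$.

Section 4 contains two complements that are not needed for Theorem 1. The first is the sharper bound $|\nabla K_t|\le Ce^{Ct}(t^{-1/2}+\varrho/t)\,p_t$. The second is a short coordinate-free proof of the result of Han and Wang that the hypothesis on $\nabla\mathrm{Riem}$ can be dropped.

The key inequality, Proposition 3, interpolates between the domination theorem of Hess, Schrader and Uhlenbrock [HSU] at $q=1$ and a reverse Poincaré inequality in the style of Bakry and Ledoux (see [BGL]) at $q=2$. Splitting the time interval in half to reach the kernel is standard, and is also done in [BDG] and [CTW2].

## 2. Standard facts

Constants $C$ depend only on $A$, $m$ and the chosen exponents. We write $X\lesssim Y$ for $X\le Ce^{Ct}Y$. On functions and tensors we put $L=\partial_t+\nabla^*\nabla$. Integrals over $M$ are with respect to $\mu$.

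**Scalar estimates.** The Ricci curvature is bounded below. The Bishop–Gromov inequality therefore gives
$$\mu(B(x,r'))\le (r'/r)^me^{Cr'}\mu(B(x,r))\qquad(0<r\le r').$$
Since $B(x,\sqrt t)\subset B(y,\sqrt t+\varrho(x,y))$, it follows that for each $\varepsilon>0$
$$
v_y(t)\lesssim v_y(t/2),\qquad v_x(t)\lesssim e^{\varepsilon\varrho(x,y)^2/t}\,v_y(t). \tag{2}
$$
The Li–Yau bound [LY, §3] states that $p_t(x,y)\lesssim (v_x(t)v_y(t))^{-1/2}e^{-\gamma\varrho(x,y)^2/t}$ for each $\gamma\in(0,1/4)$. By (2), for each such $\gamma$,
$$
p_t(x,y)\lesssim v_y(t)^{-1}e^{-\gamma\varrho(x,y)^2/t}. \tag{3}
$$

**Heat semigroups.** The Weitzenböck formula is $H=\nabla^*\nabla+W$, where $W$ is symmetric and is a universal linear expression in $\mathrm{Riem}$. The following qualitative facts hold for any operator of this form with $W$ smooth, symmetric and bounded; see [Gü].

The space $C_c^\infty$ is a core for $H$. Hence
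$$
\|\nabla u\|_2^2=\langle (H-W)u,u\rangle\qquad(u\in\operatorname{Dom}H). \tag{4}
$$
If $\alpha\in\mathcal D:=\bigcap_n\operatorname{Dom}H^n$, then $e^{-tH}\alpha$ is smooth on $[0,\infty)\times M$. The kernel is smooth and symmetric. For $\xi\in E_y$, the section $K_t(\cdot,y)\xi$ lies in $\mathcal D$, and $e^{-sH}K_t(\cdot,y)\xi=K_{s+t}(\cdot,y)\xi$.

For a bounded continuous function $f$, the function $P_tf$ solves $LP_tf=0$ for $t>0$ and is continuous up to $t=0$, where it equals $f$; see [Gr2].

**Commutation.** We use orthonormal components and sum over repeated indices. Let $R_{ik}=\nabla_i\nabla_k-\nabla_k\nabla_i$ be the curvature of $E$. Two applications of the Ricci identity give
$$
\nabla_i\nabla_i\nabla_ku=\nabla_k\nabla_i\nabla_iu+(R_{ik}+\mathrm{Ric}_{ik})\nabla_iu+\nabla_i(R_{ik}u).
$$
Equivalently,
$$
\nabla_kHu=(\nabla^*\nabla\,\nabla u)_k+(R_{ik}+\mathrm{Ric}_{ik})\nabla_iu+\nabla_i(R_{ik}u+\delta_{ik}Wu). \tag{5}
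$$
So under the hypotheses of Theorem 1, every solution of $\partial_tu=-Hu$ satisfies
$$
|Lu|\le a|u|,\qquad |L\nabla u|\le a(|u|+|\nabla u|),\qquad\text{with } a=c(m)A. \tag{6}
$$

## 3. Proof of Theorem 1

We begin with the classical $L^r$ maximum principle (compare [Li]), and include its proof. Fix $o\in M$ and put $\chi_n=(1-\varrho(o,\cdot)/n)_+$. These functions have compact support, increase to $1$, and satisfy $|\nabla\chi_n|\le1/n$.

**Lemma 2.** *Let $1<r\le2$. Let $h$ be continuous on $[0,T]\times M$ and smooth for $t>0$. If $Lh\le0$, $h(0,\cdot)\le0$ and $\int_0^T\!\int h_+^r<\infty$, then $h\le0$.*

*Proof.* Put $\beta(s)=\min(s_+,s_+^{r-1})$ and $\Phi(s)=\int_0^s\beta$. The function $\beta$ is Lipschitz and nondecreasing, and $\beta^2\le s_+^r\beta'/(r-1)$, where $\beta'$ is the right derivative. Multiply $Lh\le0$ by $\chi_n^2\beta(h)$, integrate by parts and use Young's inequality:
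$$
\frac{d}{dt}\int\chi_n^2\Phi(h)
\le\int\Big(2\chi_n\beta(h)|\nabla\chi_n||\nabla h|-\chi_n^2\beta'(h)|\nabla h|^2\Big)
\le\frac1{(r-1)n^2}\int h_+^r .
$$
Integrate in time and let $n\to\infty$. This gives $\Phi(h)=0$, that is, $h\le0$. ∎

**Proposition 3.** *Under the hypotheses of Theorem 1, let $1\le q<2$ and $\varphi(t)=(q-1)(1-e^{-2t})$. If $\alpha\in\mathcal D$ is bounded and $u=e^{-tH}\alpha$, then*
$$
\big(|u|^2+\varphi(t)|\nabla u|^2\big)^{q/2}\le e^{3at}\,P_t\big(|\alpha|^q\big). \tag{7}
$$

*Proof.* For $\varepsilon>0$ put
$$
G=\varepsilon+|u|^2+\varphi|\nabla u|^2,\qquad N=|\nabla u|^2+\varphi|\nabla^2u|^2 .
$$
Apply the identity $L|w|^2=2(Lw,w)-2|\nabla w|^2$ to $w=u$ and to $w=\nabla u$. Using (6), $0\le\varphi\le1$ and $\varphi'\le2(q-1)$, we get
$$
LG\le 2a|u|^2+2a\varphi|\nabla u|\big(|u|+|\nabla u|\big)+\varphi'|\nabla u|^2-2N\le 3aG-2(2-q)N .
$$
By Cauchy–Schwarz, $|\nabla G|^2\le4GN$. The terms in $N$ therefore cancel in the chain rule:
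$$
L\big(G^{q/2}\big)=\frac q2\,G^{q/2-1}\Big(LG+\frac{2-q}{2}\,\frac{|\nabla G|^2}{G}\Big)\le3a\,G^{q/2}.
$$
Hence the function
$$h=e^{-3at}G^{q/2}-\varepsilon^{q/2}-P_t(|\alpha|^q)$$
satisfies $Lh\le0$. Since $s\mapsto s^{q/2}$ is subadditive and $\varphi(0)=0$, we have
$$h(0,\cdot)\le0,\qquad h_+^{2/q}\le|u|^2+|\nabla u|^2 .$$
By (4) and $Hu=e^{-tH}H\alpha$, the last function is integrable on $[0,T]\times M$ for every $T$. Lemma 2 with $r=2/q$ gives $h\le0$. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* First take $q=1$ in (7) and let $\alpha\in C_c^\infty$ concentrate at $y$. This gives
$$
|K_t(x,y)|\le e^{3at}p_t(x,y). \tag{8}
$$

Now let $1<q<2$, and fix $t$, $y$ and a unit vector $\xi\in E_y$. Put
$$\alpha=K_{t/2}(\cdot,y)\xi,\qquad \sigma=\sup_zp_{t/2}(z,y).$$
By (2) and (3), $\sigma\lesssim v_y(t)^{-1}$. By (8), $\alpha$ is bounded and
$$|\alpha|^q\le e^{3aqt/2}\sigma^{q-1}p_{t/2}(\cdot,y).$$
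Apply (7) at time $t/2$ and use the semigroup law on both sides:
$$
|\nabla K_t(x,y)|\le\frac{e^{3at}}{\sqrt{(q-1)(1-e^{-t})}}\;\sigma^{1-1/q}\,p_t(x,y)^{1/q}. \tag{9}
$$
Choose $\gamma<1/4$ and $q\in(1,2)$ with $\gamma/q>D$. Since $1-e^{-t}\ge te^{-t}$, (3) and (9) give
$$
|\nabla K_t(x,y)|\lesssim t^{-1/2}\,v_y(t)^{-1}e^{-(\gamma/q)\varrho(x,y)^2/t}.
$$
Now (2) with $\varepsilon=\gamma/q-D$ gives (1). ∎

## 4. Two complements

### 4.1. Comparison with the scalar kernel

Choosing $q$ suitably in (9) gives an analogue for forms of Hamilton's scalar gradient estimate [Ha], [Ko].

**Corollary 4.** *Under the hypotheses of Theorem 1,*
$$
|\nabla K_t(x,y)|\le Ce^{Ct}\Big(\frac1{\sqrt t}+\frac{\varrho(x,y)}t\Big)p_t(x,y),\qquad C=C(A,m).
$$

*Proof.* Put $\ell=\log(\sigma/p_t(x,y))$. Then $\ell\ge0$, because $P_{t/2}1\le1$. Take $q=1+1/(2+\ell)$ in (9). Since $(1-1/q)\ell\le1$,
$$
|\nabla K_t(x,y)|\le e^{1+3at}\sqrt{\frac{2+\ell}{1-e^{-t}}}\;p_t(x,y).
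$$
Under a lower Ricci bound one has the scalar lower estimate $p_t(x,y)\ge C^{-1}v_y(t)^{-1}e^{-Ct-C\varrho(x,y)^2/t}$; see [LY], [SC]. It gives $\ell\le C(1+t+\varrho(x,y)^2/t)$, and the claim follows. ∎

### 4.2. Dropping the derivative of the curvature

**Theorem 5** (Han–Wang [HW], up to the value of $D$). *If $|\mathrm{Riem}|\le A$, then (1) holds with $D=1/50$.*

The proof uses the fact that derivatives of the curvature enter (5) only through a divergence. This was exploited for eigenforms on closed manifolds; see [WZ] and the work of Aubry and of Ballmann, Brüning and Carron credited there. We use Duhamel's formula to move that derivative onto a second heat kernel, for which an integrated gradient bound suffices. That bound is of the type used in [Gr1], [CD] and [CTW1].

*Proof.* Write (5) as
$$
\nabla H=H'\nabla-\nabla^*S,\qquad H'=\nabla^*\nabla+W'\ \text{ on }T^*M\otimes E, \tag{10}
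$$
where $(W'w)_k=(R_{ik}+\mathrm{Ric}_{ik})w_i$ and $(Su)_{ik}=R_{ik}u+\delta_{ik}Wu$. Both $W'$ and $S$ are bounded by $c(m)A$. The endomorphism $W'$ is symmetric because $R_{ik}^*=R_{ki}$.

For $q=1$ we have $\varphi=0$, and the proof of Proposition 3 uses only the boundedness of the potential. Thus (8) holds both for $K_t$ and for the kernel $K'_t$ of $e^{-tH'}$.

Fix $t,x,y$ and unit vectors $\xi\in E_y$ and $\eta\in T_x^*M\otimes E_x$. Put
$$
u_s=K_s(\cdot,y)\xi,\qquad w_s=K'_s(\cdot,x)\eta,\qquad J(s)=\int|\nabla w_s|\,|u_{t-s}| .
$$
From now on $0<s\le t/2$.

*Step 1: Duhamel's formula.* Let
$$I(s)=\langle w_s,\nabla u_{t-s}\rangle=\big(\eta,\,(e^{-sH'}\nabla u_{t-s})(x)\big).$$
By (4), the map $s\mapsto\nabla u_{t-s}$ is $C^1$ in $L^2$. By (10),
$$
I'(s)=\langle w_s,\nabla Hu_{t-s}\rangle-\langle H'w_s,\nabla u_{t-s}\rangle=-\langle\nabla w_s,Su_{t-s}\rangle .
$$
Also $I(t/2)=\langle\nabla^*w_{t/2},u_{t/2}\rangle$, and $|\nabla^*w|\le\sqrt m\,|\nabla w|$ pointwise. These integrations by parts hold with any $w\in C_c^\infty$ in place of $w_s$. They extend to $\operatorname{Dom}H'$ by the core property and (4). Hence
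$$
|I(\delta)|\le CJ(t/2)+C\int_0^{t/2}J(s)\,ds\qquad(0<\delta<t/2). \tag{11}
$$

*Step 2: an integrated gradient bound.* Put $\omega=e^{\varrho(x,\cdot)^2/(20s)}$, so that $|\nabla\omega|\le s^{-1/2}\omega^2$. Summing over annuli and using Bishop–Gromov,
$$
\int\omega^{-1}\le v_x(s)\sum_{n\ge0}(n+1)^me^{C(n+1)\sqrt s-n^2/20}\lesssim v_x(s).
$$
By (8) and (3) with $\gamma=1/5$, we have $|w_s|\lesssim v_x(s)^{-1}\omega^{-4}$. Therefore
$$
\|\omega^2w_s\|_2\lesssim v_x(s)^{-1/2},\qquad
\|\nabla^*\nabla w_s\|_2\lesssim s^{-1}\|w_{s/2}\|_2\lesssim s^{-1}v_x(s)^{-1/2}.
$$
The second estimate uses the spectral theorem for $H'\ge-C$.

For a compactly supported Lipschitz function $\psi$, integration by parts and Young's inequality give
$$
\|\psi\nabla w_s\|_2^2\le2\|\nabla^*\nabla w_s\|_2\,\|\psi^2w_s\|_2+4\big\||\nabla\psi|\,w_s\big\|_2^2 .
$$
Take $\psi=\chi_n\omega$ and let $n\to\infty$. This gives $\|\omega\nabla w_s\|_2^2\lesssim s^{-1}v_x(s)^{-1}$. By Cauchy–Schwarz,
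$$
\int\omega^{1/2}|\nabla w_s|\le\|\omega\nabla w_s\|_2\Big(\int\omega^{-1}\Big)^{1/2}\lesssim s^{-1/2}. \tag{12}
$$

*Step 3: conclusion.* Put $\Theta=v_y(t)^{-1}e^{-\varrho(x,y)^2/(40t)}$. Since $s\le t/2$, every $z\in M$ satisfies
$$\frac{\varrho(x,y)^2}{40t}\le\frac{\varrho(x,z)^2}{40s}+\frac{\varrho(z,y)^2}{20t}.$$
So (8), (3) and (2) give $|u_{t-s}|\lesssim\Theta\,\omega^{1/2}$, and (12) gives $J(s)\lesssim s^{-1/2}\Theta$. By (11),
$$
\big|e^{-\delta H'}\nabla u_{t-\delta}\big|(x)\lesssim t^{-1/2}\Theta,
$$
uniformly in $\delta$ and $x$. As $\delta\to0$, the section on the left converges in $L^2$ to $\nabla u_t$. Thus $|\nabla u_t|(x)\lesssim t^{-1/2}\Theta$ for almost every $x$, and by continuity for every $x$. Finally, (2) with $\varepsilon=1/200$ replaces $v_y(t)$ by $v_x(t)$. ∎
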